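\documentclass[a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{The intersection of the linear subspaces of minimal codimension in a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $r$ be the smallest codimension of a linear subspace contained in a hypersurface of degree $d$. Kazhdan and Polishchuk conjectured that all such subspaces of codimension $r$ meet in a subspace whose codimension is bounded in terms of $r$ and $d$. We prove this conjecture and show that the optimal bound lies between $\frac15\binom{r+d-1}{r}$ and $2\binom{r+d-1}{r}$. For cubics in characteristic different from $2$, it is asymptotic to $r^2/2$. The method also determines asymptotically the maximum order of a $\tau$-critical hypergraph of any fixed uniformity.
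\end{abstract}

\section{Introduction and preliminaries}

How many vertices can occur in the smallest covers of a hypergraph? This question goes back to Erd\H{o}s and Gallai \cite{EG}. A \emph{cover} of a hypergraph $H$ is a set of vertices meeting every edge, and $\tau(H)$ is the smallest size of a cover. A hypergraph without isolated vertices is \emph{$\tau$-critical} if the deletion of any edge lowers $\tau$. In such a hypergraph every vertex lies in a smallest cover: delete an edge through the vertex, take a smallest cover of the other edges, and add the vertex.

Let $v(r,d)$ be the largest number of vertices of a $d$-uniform $\tau$-critical hypergraph with $\tau=r$. Erd\H{o}s and Gallai proved that $v(r,2)=2r$. Gy\'arf\'as, Lehel and Tuza found the order of magnitude for every $d$.

\begin{theorem}[\cite{GLT}]
For fixed $d$, we have $\binom{r+d-2}{d-1}+r+d-2\le v(r,d)=O(r^{d-1})$.
\end{theorem}

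Further estimates were obtained by Tuza \cite{Tuza} with his set-pair method. For $d=3$, a conjecture of Szemer\'edi and Petruska \cite{SP} is equivalent to the statement that the lower bound $\binom{r+2}{2}$ is the exact value. K\'ezdy and Lehel confirmed it asymptotically.

\begin{theorem}[\cite{KL}]\label{KL}
We have $v(r,3)\le\binom{r+2}{2}+O(r^{5/3})$.
\end{theorem}

The question has a geometric counterpart, in which covers become linear subspaces of a hypersurface. Throughout, $K$ is an algebraically closed field and $V$ is a finite-dimensional vector space over $K$. We use vector space dimensions, and $L^\perp$ denotes the space of linear forms vanishing on a subspace $L$.

\begin{definition}
Let $f\neq0$ be a form of degree $d\ge2$ on $V$, and let $X=\{x\in V: f(x)=0\}$. The \emph{slice rank} of $f$ is the smallest codimension $r$ of a linear subspace contained in $X$. We write $c(f)$ for the codimension of the intersection of all linear subspaces of codimension $r$ in $X$. Finally, $c(r,d)$ is the supremum of $c(f)$ over all forms of degree $d$ and slice rank $r$, in any number of variables.
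\end{definition}

Equivalently, $r$ is the smallest length of a decomposition $f=\ell_1g_1+\dots+\ell_rg_r$ with the $\ell_i$ linear, and $c(f)$ is the dimension of the span of all linear forms that occur in such decompositions.

\begin{conjecture}[Kazhdan and Polishchuk \cite{KP}]\label{conj}
The number $c(r,d)$ is finite for all $r$ and $d$.
\end{conjecture}

Kazhdan and Polishchuk proved this for $d\le3$ and for $r\le2$. Their bound for cubics was improved by Polishchuk and Wang.

\begin{theorem}[\cite{PW}]\label{PW}
We have $c(r,3)\le r^2+\frac{(r+1)^2}{4}+r$.
\end{theorem}

To our knowledge, the conjecture was open whenever $d\ge4$ and $r\ge3$. Here we prove it in general, with a bound that is optimal up to a factor $10$ for all $r$ and $d$. We also determine $c(r,3)$ asymptotically in characteristic different from $2$. For hypergraphs, we reduce the error term of Theorem \ref{KL} to $O(r^{3/2})$ and obtain the corresponding asymptotic formula for every $d\ge4$. See Main Theorem \ref{main}.

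Our starting point is the approach of D'haeseleer, Longobardi, Riet and Storme \cite{DLRS} to sets of $k$-spaces pairwise meeting in codimension at most two. They fix a few elements with a small common intersection, and control every other element through its trace on the span of the fixed ones. We do this for the spaces $L^\perp$, with $L\subset X$. The fixed elements are chosen so that they impose all possible conditions on forms of degree $d-2$. This makes $f$ linear in the remaining directions, and the traces can then be counted.

The count uses the general position method of Lov\'asz \cite{Lovasz}, in the triangular form familiar from the skew Bollob\'as inequality \cite{Frankl}. Lemma \ref{tuza} adapts to subspaces Tuza's device \cite{Tuza} of repeatedly removing private vertices. For $d=3$, passing to a minimal subfamily with the same span is already a step in \cite{KP,PW}.

We first describe the examples that give our lower bounds. As hypergraphs they are known, see \cite{GLT,Tuza}, and the cubic with $a=2$ has been used before in connection with Conjecture \ref{conj} \cite{KP,PW}.

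\begin{example}\label{ex}
Let $1\le a\le d-1$ and $n=r+a-1$. Take variables $x_1,\dots,x_n$ and, for every $a$-subset $I$ of $\{1,\dots,n\}$, variables $z_{I,1},\dots,z_{I,d-a}$. Put
\[
f=\sum_{I}\Big(\prod_{j\in I}x_j\Big)z_{I,1}\cdots z_{I,d-a}.
\]
Let $H$ be the $d$-uniform hypergraph on the variables whose edges are the monomials of $f$.
\end{example}

\begin{lemma}\label{lower}
The hypergraph $H$ is $\tau$-critical with $\tau(H)=r$, and $f$ has slice rank $r$. Both $c(f)$ and the order of $H$ equal $(d-a)\binom{r+a-1}{a}+r+a-1$. For a suitable $a$, this exceeds $\frac15\binom{r+d-1}{r}$.
\end{lemma}

\begin{proof}
A cover that omits exactly $m$ of the $x_j$ has at least $n-m+\binom ma\ge n-a+1=r$ elements. The $r-1$ variables $x_j$, $j\notin I$, meet every edge except the one indexed by $I$. So $H$ is $\tau$-critical with $\tau(H)=r$.

Let $T$ be the torus that scales the $x_j$ and the $z_{I,b}$, $b\ge2$, independently, and scales each $z_{I,1}$ so as to fix its monomial. Then $T$ fixes $f$ and acts on the variables by distinct characters. If $X$ contains a subspace of a given codimension, then by Borel's fixed point theorem it contains a $T$-invariant one, which is a coordinate subspace. A coordinate subspace lies in $X$ if and only if the variables defining it form a cover. Hence the slice rank is $r$. As every variable lies in a cover of size $r$, $c(f)$ is the number of variables.

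Put $N=r+d-1$ and $b=d-a$. Let $Z$ be the size of the intersection of a fixed $b$-subset and a uniformly random $r$-subset of an $N$-set. Then
\[
b\binom{r+a-1}{a}=b\binom{N-b}{r-1}=\Pr(Z=1)\binom Nr .
\]
If $r/N\ge1/4$, take $b=1$, so that $\Pr(Z=1)\ge1/4$. Otherwise there is an integer $b$ with $\mu=br/N\in[3/8,5/8]$, and $1\le b\le 5N/8<d-1$. In that case
\[
\Pr(Z=1)\ge \mathbb E[Z]-\mathbb E[Z(Z-1)]\ge\mu-\mu^2\ge 15/64>1/5.\qedhere
\]
\end{proof}

Section \ref{traces} contains two lemmas on arbitrary sets of subspaces. In Section \ref{general}, we prove Conjecture \ref{conj}. Section \ref{cubic} treats cubics and Section \ref{sets} treats hypergraphs. The results are collected in Section \ref{final}.

\section{Subspaces separated by forms of a given degree}\label{traces}

\begin{definition}
Let $\mathcal G$ be a vector space of forms of degree $e$ on $V$, and let $M$ be a subspace of $V$. For a linear map $\psi$ into $V$, write $\psi^*\mathcal G=\{g\circ\psi:g\in\mathcal G\}$. We put
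\[
\rho_t(\mathcal G,M)=\max\{\dim\psi^*\mathcal G:\psi\in\Hom(K^t,M)\}.
\]
\end{definition}

This number is non-decreasing in $t$. If the space $\mathcal G|_M$ of restrictions has dimension at least $t$, then there are $t$ points of $M$ at which the evaluations are linearly independent on $\mathcal G$. Sending a basis of $K^t$ to these points, we see that
\begin{equation}\label{points}
\dim\mathcal G|_M\ge t\quad\Longrightarrow\quad\rho_t(\mathcal G,M)\ge t.
\end{equation}

\begin{lemma}\label{count}
Let $M_1,\dots,M_s$ be subspaces of $V$. For each $i$, let $\mathcal G_i$ be a space of forms of degree $e$ that vanish on $M_1,\dots,M_{i-1}$. If $m\ge1$ and $t_1,\dots,t_s\ge0$ are integers with $\codim M_i+t_i\le m$ for all $i$, then
\[
\sum_{i=1}^s\rho_{t_i}(\mathcal G_i,M_i)\le\binom{m+e-1}{e}.
\]
\end{lemma}

\begin{proof}
Write $\rho_i=\rho_{t_i}(\mathcal G_i,M_i)$. We claim that, for a general $\phi\in\Hom(K^m,V)$, the restriction of $\phi^*\mathcal G_i$ to $\phi^{-1}(M_i)$ has dimension at least $\rho_i$ for every $i$.

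Fix $i$ and put $c=\codim M_i$. Write $V=M_i\oplus M'$ and $K^m=K^{m-c}\oplus K^c$, and let $\phi_{11},\phi_{12},\phi_{21},\phi_{22}$ be the corresponding blocks of $\phi$. On the non-empty open set where $\phi_{22}:K^c\to M'$ is invertible, $\phi^{-1}(M_i)$ consists of the vectors $(z,-\phi_{22}^{-1}\phi_{21}z)$. The map $\phi$ sends such a vector to $\psi_\phi(z)$, where
\[
\psi_\phi=\phi_{11}-\phi_{12}\phi_{22}^{-1}\phi_{21}\in\Hom(K^{m-c},M_i).
\]
Every element of $\Hom(K^{m-c},M_i)$ arises in this way, and $m-c\ge t_i$. So the condition $\dim\psi_\phi^*\mathcal G_i\ge\rho_i$ defines a non-empty Zariski open set. Finitely many such sets have a common point, which proves the claim.

Fix such a $\phi$, and let $F_i$ be the space of forms of degree $e$ on $K^m$ vanishing on $\phi^{-1}(M_1),\dots,\phi^{-1}(M_i)$. Since $\phi^*\mathcal G_i\subset F_{i-1}$, the claim gives $\dim F_{i-1}-\dim F_i\ge\rho_i$. Now sum over $i$ and use $\dim F_0=\binom{m+e-1}{e}$.
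\end{proof}

\begin{lemma}\label{tuza}
Let $L_1,\dots,L_k$ be subspaces of codimension at most $r$. Suppose that for each $i$ there is a form $g_i$ of degree $e$ that vanishes on all $L_j$, $j\ne i$, but not on $L_i$. Then
\[
\codim(L_1\cap\dots\cap L_k)\le\binom{r+e+1}{e+1}-1.
\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $U=\bigcap_jL_j$. After discarding some of the subspaces, we may assume that no proper subfamily has intersection $U$. By \eqref{points} and Lemma \ref{count}, with all $t_i=1$ and $m=r+1$, we have $k\le\binom{r+e}{e}$.

For each $j$, choose a vector $v_j\notin L_j$ that lies in all the other $L_i$. The subspace $L_j'=L_j+\langle v_j\rangle$ has codimension at most $r-1$ and contains all of $v_1,\dots,v_k$. If $x\in\bigcap_jL_j'$, then $x-a_jv_j\in L_j$ for suitable scalars $a_j$, and so $x-\sum_ja_jv_j\in U$. Hence
\begin{equation}\label{peel}
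\codim U\le k+\codim\bigcap_jL_j'.
\end{equation}
Let $I$ be a minimal set of indices with $\bigcap_{j\in I}L_j'=\bigcap_jL_j'$. We show that the subspaces $L_j'$, $j\in I$, again satisfy the hypothesis on forms.

Choose $\xi_j\in L_j^\perp$ with $\xi_j(v_j)=1$. Then $\xi_j(v_l)=0$ for $l\neq j$, and $L_j=L_j'\cap\ker\xi_j$. Fix $i\in I$. For $j\in I\setminus\{i\}$, the minimality of $I$ gives $L_i'\not\subset L_j'$, so some $\eta_j\in(L_j')^\perp$ does not vanish on $L_i'$. As $\eta_j(v_i)=0$, it does not vanish on $L_i$ either. Choose $p\in L_i$ at which $g_i$ and all these $\eta_j$ are non-zero, and define a linear map $\theta:V\to V$ by
\[
\theta(x)=x-\sum_{j\in I\setminus\{i\}}\Big(\xi_j(x)-\frac{\xi_j(p)}{\eta_j(p)}\,\eta_j(x)\Big)v_j .
\]
Then $\theta(p)=p$. If $j\in I\setminus\{i\}$ and $x\in L_j'$, then $\theta(x)\in L_j'$ and $\xi_j(\theta(x))=0$, so $\theta(x)\in L_j$. Therefore $g_i\circ\theta$ vanishes on these $L_j'$, but not at $p\in L_i'$.

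By \eqref{peel} and the induction hypothesis,
\[
\codim U\le\binom{r+e}{e}+\binom{r+e}{e+1}-1=\binom{r+e+1}{e+1}-1.\qedhere
\]
\end{proof}

\section{$X$ is a hypersurface of arbitrary degree}\label{general}

For $v\in V$, we define forms $\partial_v^{(j)}f$ of degree $d-j$ by
\[
f(x+\lambda v)=\sum_{j=0}^d\lambda^j\,\partial_v^{(j)}f(x).
\]
The form $\partial_vf=\partial^{(1)}_vf$ depends linearly on $v$. Note that
\begin{equation}\label{deriv}
\text{if $L\subset X$ is a subspace and $v\in L$, then every $\partial_v^{(j)}f$ vanishes on $L$.}
\end{equation}

In this section the subspaces do not need to have minimal codimension. It is enough that they are \emph{maximal}, that is, not properly contained in another linear subspace of $X$. If the zero subspace is maximal, then it is the only subspace of $X$ and our bounds are trivial, so we exclude this case.

\begin{notation}\label{nota}
Let $\mathcal L$ be a non-empty set of maximal linear subspaces of $X$, each of codimension at most $r$. Let $\mathcal C\subset\mathcal L$ be minimal with the property that every form of degree $d-2$ vanishing on all elements of $\mathcal C$ vanishes on all elements of $\mathcal L$. Such a set exists and is finite, since these forms make up a finite-dimensional space. Put $U=\bigcap_{L\in\mathcal C}L$.
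\end{notation}

\begin{lemma}\label{core}\emph{[Using Notation \ref{nota}]}
We have $\codim U\le\binom{r+d-1}{d-1}-1$.
\end{lemma}

\begin{proof}
By minimality, for every $L\in\mathcal C$ some form of degree $d-2$ vanishes on the other elements of $\mathcal C$ but not on $L$. Apply Lemma \ref{tuza} with $e=d-2$.
\end{proof}

\begin{lemma}\label{linear}\emph{[Using Notation \ref{nota}]}
For all $L\in\mathcal L$, $x\in L$ and $u,v\in U$, we have
\[
f(x+v)=\partial_vf(x)\qquad\text{and}\qquad\partial_vf(x+u)=\partial_vf(x).
\]
\end{lemma}

\begin{proof}
Let $j\ge2$, and choose a linear form $\ell$ that does not vanish on $L$. By \eqref{deriv}, the form $\ell^{\,j-2}\partial_v^{(j)}f$ of degree $d-2$ vanishes on all elements of $\mathcal C$, and hence on $L$. So $\partial_v^{(j)}f$ vanishes on $L$. Since $f(x)=0$, the first equality follows. Applied to $u+\lambda v$, it gives $f(x+u+\lambda v)=\partial_uf(x)+\lambda\partial_vf(x)$. Comparing the coefficients of $\lambda$ yields the second equality.
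\end{proof}

We now consider the images of the elements of $\mathcal L$ in $V/U$. Dually, these are the traces $L^\perp\cap U^\perp$ on the span $U^\perp$ of the spaces $C^\perp$, $C\in\mathcal C$.

\begin{prop}\label{rest}\emph{[Using Notation \ref{nota}]}
The intersection of all elements of $\mathcal L$ has codimension at most $\binom{r+d-2}{d-1}$ in $U$.
\end{prop}

\begin{proof}
Choose $L_1,\dots,L_s\in\mathcal L$ whose intersection with $U$ is the intersection of all elements of $\mathcal L$. Put $U_0=U$, $U_i=U_{i-1}\cap L_i$ and $\delta_i=\dim U_{i-1}/U_i$. We have to bound $\sum_i\delta_i$.

Let $V_0$ be a complement of $U$ in $V$, and let $M_i$ be the projection of $L_i$ to $V_0$ along $U$. The codimension of $M_i$ in $V_0$ is
\[
\codim(L_i+U)=\codim L_i-\dim U/(U\cap L_i)\le r-\delta_i .
\]
By the second equality of Lemma \ref{linear}, for $v\in U$ the form $\partial_vf$ vanishes on $M_i$ if and only if it vanishes on $L_i$.

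Put $\mathcal G_i=\{\partial_vf|_{V_0}:v\in U_{i-1}\}$. By \eqref{deriv}, these forms vanish on $M_1,\dots,M_{i-1}$. Suppose that $v\in U_{i-1}$ and that $\partial_vf$ vanishes on $M_i$. The first equality of Lemma \ref{linear} then gives $L_i+\langle v\rangle\subset X$. As $L_i$ is maximal, we get $v\in U_i$. Hence $\dim\mathcal G_i|_{M_i}\ge\delta_i$, and $\rho_{\delta_i}(\mathcal G_i,M_i)\ge\delta_i$ by \eqref{points}.

Lemma \ref{count}, applied in $V_0$ with $e=d-1$, $t_i=\delta_i$ and $m=r$, shows that $\sum_i\delta_i\le\binom{r+d-2}{d-1}$.
\end{proof}

Lemma \ref{core} and Proposition \ref{rest} together give the following theorem, which contains Conjecture \ref{conj}.

\begin{theorem}\label{hyper}
In a hypersurface of degree $d\ge2$, the intersection of all maximal linear subspaces of codimension at most $r$ has codimension at most
\[
\binom{r+d-1}{d-1}+\binom{r+d-2}{d-1}-1.
\]
\end{theorem}

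\section{$X$ is a cubic hypersurface}\label{cubic}

\subsection{$K$ has arbitrary characteristic}

For $d=3$, Lemma \ref{core} can be sharpened. The resulting bound improves Theorem \ref{PW} for every $r\ge2$.

\begin{prop}\label{cubic1}
We have $c(r,3)\le\binom{r+1}{2}+\big\lfloor (r+2)^2/4\big\rfloor$.
\end{prop}

\begin{proof}
We use Notation \ref{nota}, with $\mathcal C=\{C_1,\dots,C_k\}$. There are linear forms $g_i$ that vanish on all $C_j$, $j\ne i$, but not on $C_i$. They are linearly independent, and each $C_j^\perp$ contains $k-1$ of them. So
\[
\codim U=\dim\sum_jC_j^\perp\le k+k(r-k+1)=k(r-k+2)\le(r+2)^2/4 .
\]
Now apply Proposition \ref{rest}.
\end{proof}

\subsection{$K$ has characteristic different from $2$}

To find the leading term of $c(r,3)$, we count all subspaces in a single application of Lemma \ref{count}. This requires an estimate for quadrics.

\begin{lemma}\label{quadric}
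Let $q\ne0$ be a quadratic form on a space $M$, and put $\sigma=\lceil\rk(q)/2\rceil$. Then the variety $Z=\{\psi\in\Hom(K^t,M):q\circ\psi=0\}$ has codimension at least $t\min\{\sigma,t\}/2$.
\end{lemma}

\begin{proof}
The maximal subspaces on which $q$ vanishes have codimension $\sigma$ and form a variety of dimension $\binom\sigma2$. The image of every $\psi\in Z$ lies in one of them. Hence $\codim Z\ge\sigma t-\binom\sigma2$, which is at least $\sigma t/2$ if $\sigma\le t$.

If $\sigma>t$, choose $M_0\subset M$ on which $q$ has rank $2t$. As $Z$ is a cone, each of its components meets $\Hom(K^t,M_0)$. So $\codim Z$ is at least the codimension of $Z\cap\Hom(K^t,M_0)$ in $\Hom(K^t,M_0)$, which is at least $t^2/2$ by the first case.
\end{proof}

\begin{prop}\label{cubic2}
If $\operatorname{char}K\ne2$, then for every integer $t\ge5$ with $t^2\ge2r$,
\[
c(r,3)\le r+\frac{t}{t-4}\left(\binom{r+t+1}{2}+r\right).
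\]
\end{prop}

\begin{proof}
Let $f$ be a cubic of slice rank $r$. Choose subspaces $L_1,\dots,L_s\subset X$ of codimension $r$ whose intersection has codimension $c(f)$. Put
\[
U_i=L_1\cap\dots\cap L_i,\qquad Q_i=L_1^\perp\cap\dots\cap L_i^\perp ,
\]
and for $i\ge2$ put $\delta_i=\dim U_{i-1}/U_i$ and $c_i=\dim Q_{i-1}/Q_i$. Then $\delta_i\le r$, $c(f)=r+\sum_{i\ge2}\delta_i$ and $\sum_{i\ge2}c_i\le r$.

Fix $i\ge2$ with $\delta_i>0$. Let $Y$ be a complement of $U_i$ in $U_{i-1}$, so that $Y\cap L_i=0$. Put $\mathcal G_i=\{\partial_vf:v\in Y\}$ and $q_v=\partial_vf|_{L_i}$. We prove in two steps that
\begin{equation}\label{step}
\rho_t(\mathcal G_i,L_i)\ge\delta_i-4\delta_i/t-c_i .
\end{equation}

\emph{Step 1: for a general $\psi\in\Hom(K^t,L_i)$, every $v$ in $Y_0=\{v\in Y:q_v\circ\psi=0\}$ satisfies $\rk q_v<4\delta_i/t$.}

For $\sigma\ge1$, consider the pairs $(v,\psi)$ with $v\in Y$, $\lceil\rk(q_v)/2\rceil=\sigma$ and $q_v\circ\psi=0$. By Lemma \ref{quadric}, they form a constructible set of dimension at most
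\[
\delta_i+\dim\Hom(K^t,L_i)-t\min\{\sigma,t\}/2 .
\]
Since $v$ can be scaled, the non-empty fibres of the projection to $\psi$ have positive dimension. So this projection is not dominant if $t\min\{\sigma,t\}/2\ge\delta_i$. As $t^2/2\ge\delta_i$, only values $\sigma<2\delta_i/t$ occur for a general $\psi$. This proves Step 1, and we fix such a $\psi$.

\emph{Step 2: $\dim Y_0\le4\delta_i/t+c_i$.}

Let $q_0$ have maximal rank among the forms $q_v$, $v\in Y_0$, and let $R\subset L_i$ be its radical. All these forms vanish on $R$. Indeed, if $q_v(x)\neq0$ for some $x\in R$, then $q_0+\lambda q_v$ has larger rank than $q_0$ for a general $\lambda$.

Let $L'$ be the set of common zeros of $Q_{i-1}$ in $R$. By Step 1, it has codimension at most $4\delta_i/t+c_i$ in $L_i$. For $x\in L'$ and $v\in Y_0$,
\[
f(x+v)=f(x)+q_v(x)+\partial_v^{(2)}f(x)+f(v)=0,
\]
because $\partial^{(2)}_vf\in Q_{i-1}$ by \eqref{deriv}, and $v\in L_1$. So $L'\oplus Y_0\subset X$. Since $L_i$ has the largest dimension of any subspace of $X$, Step 2 follows.

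As $\dim\psi^*\mathcal G_i=\delta_i-\dim Y_0$, we obtain \eqref{step}. For the remaining indices $i$, put $\mathcal G_i=0$. By \eqref{deriv}, the forms in $\mathcal G_i$ vanish on $L_1,\dots,L_{i-1}$. Lemma \ref{count} with $e=2$ and $m=r+t$ now gives
\[
\Big(1-\frac4t\Big)\sum_{i\ge2}\delta_i-r\le\binom{r+t+1}{2}.\qedhere
\]
\end{proof}

\section{$X$ is a union of coordinate subspaces}\label{sets}

Let $H$ be a $d$-uniform hypergraph with $\tau(H)=r$, where $d\ge3$. Its edges, regarded as monomials, define a union of coordinate subspaces, and those of minimal codimension correspond to the smallest covers. In this situation we can find the leading term for every $d$.

\begin{notation}\label{notb}
Put $e=d-1$ and $t=e^5\lceil r^{1/e}\rceil$. Let $\Omega$ consist of the vertices of $H$ and $er$ additional points, and let $V=K^\Omega$, with coordinates $x_u$. For $B,T\subset\Omega$, put $x_B=\prod_{u\in B}x_u$ and $L_T=\{x\in V:x_u=0\text{ for all }u\in T\}$.
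\end{notation}

\begin{lemma}\label{sparse}
A finite family $\mathcal B$ of non-empty sets of size at most $e$, with $\tau(\mathcal B)\ge\delta$, has a subfamily of $\delta$ sets in which every point lies in at most $e$ sets.
\end{lemma}

\begin{proof}
Let $\mathcal B'$ be a maximal subfamily in which every point lies in at most $e$ sets, and let $W$ be the set of points lying in exactly $e$ sets of $\mathcal B'$. Counting incidences shows that at least $|W|$ sets of $\mathcal B'$ meet $W$. By maximality, every set of $\mathcal B$ disjoint from $W$ belongs to $\mathcal B'$. Adding to $W$ one point of each such set, we obtain a cover of $\mathcal B$ of size at most $|\mathcal B'|$. Hence $|\mathcal B'|\ge\delta$.
\end{proof}

\begin{lemma}\label{colour}\emph{[Using Notation \ref{notb}]}
Let $\mathcal B$ be a family of at most $r$ subsets of size $e$ of $\Omega\setminus T$, with every point in at most $e$ of them. If $\mathcal G$ is spanned by the monomials $x_B$, $B\in\mathcal B$, then $\rho_t(\mathcal G,L_T)=|\mathcal B|$.
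\end{lemma}

\begin{proof}
Say that two sets of $\mathcal B$ conflict if some set of $\mathcal B$ meets both. A set meets at most $e^2$ sets, so it conflicts with at most $e^4$ sets, itself included. We can therefore partition $\mathcal B$ greedily into classes $\mathcal B_1,\dots,\mathcal B_{e^4}$ in which distinct sets do not conflict. The sets of a class are pairwise disjoint. Moreover, a set of $\mathcal B$ contained in their union meets only one of them, and hence equals it.

Put $t_0=e\lceil r^{1/e}\rceil$. There are at least $t_0^e/e!\ge r$ monomials of degree $e$ in $t_0$ variables. Assign distinct such monomials to the sets of $\mathcal B_b$. Define $\psi_b:K^{t_0}\to L_T$ as follows. For $B\in\mathcal B_b$, the $e$ coordinates $x_u$, $u\in B$, pull back to the $e$ factors of the monomial assigned to $B$. All other coordinates pull back to $0$. Then the forms $x_B\circ\psi_b$ are distinct monomials for $B\in\mathcal B_b$, and are zero for $B\in\mathcal B\setminus\mathcal B_b$.

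Let $\psi:K^t=(K^{t_0})^{e^4}\to L_T$ be equal to $\psi_b$ on the $b$-th summand. Restricting a linear relation among the forms $x_B\circ\psi$ to each summand in turn, we see that all its coefficients vanish.
\end{proof}

\begin{prop}\label{union}\emph{[Using Notation \ref{notb}]}
The union of all covers of $H$ of size $r$ has at most $r+\binom{r+t+d-2}{d-1}$ vertices.
\end{prop}

\begin{proof}
Let $T_1,\dots,T_s$ be these covers. Put $S_i=T_1\cup\dots\cup T_i$, and put $\delta_i=|T_i\setminus S_{i-1}|$ for $i\ge2$.

Fix $i\ge2$. Let $\mathcal B$ be the family of sets $E\cap S_{i-1}$, where $E$ runs through the edges disjoint from $T_i\cap S_{i-1}$. Each of these sets is disjoint from $T_i$ and meets all of $T_1,\dots,T_{i-1}$. It has at most $e$ points, since $E$ contains a vertex of $T_i\setminus S_{i-1}$. A cover of $\mathcal B$, together with $T_i\cap S_{i-1}$, is a cover of $H$. Hence $\tau(\mathcal B)\ge r-|T_i\cap S_{i-1}|=\delta_i$.

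Choose $\delta_i\le r$ sets of $\mathcal B$ as in Lemma \ref{sparse}. Enlarge them to size $e$ with additional points of $\Omega$, using no such point twice. Let $\mathcal G_i$ be spanned by the monomials of the resulting $\delta_i$ distinct sets. These monomials vanish on $L_{T_1},\dots,L_{T_{i-1}}$, and $\rho_t(\mathcal G_i,L_{T_i})=\delta_i$ by Lemma \ref{colour}.

Lemma \ref{count}, with $\mathcal G_1=0$ and $m=r+t$, gives $\sum_{i\ge2}\delta_i\le\binom{r+t+d-2}{d-1}$. The union of the covers has $r+\sum_{i\ge2}\delta_i$ vertices.
\end{proof}

\section{Main Theorem}\label{final}

The preceding sections combine as follows.

\begin{mtheorem}\label{main}
Let $K$ be an algebraically closed field, and let $r\ge1$ and $d\ge2$.
\begin{itemize}
\item[(i)] The conjecture of Kazhdan and Polishchuk holds. More precisely,
\[
\frac15\binom{r+d-1}{r}<c(r,d)\le\binom{r+d-1}{d-1}+\binom{r+d-2}{d-1}-1<2\binom{r+d-1}{r}.
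\]
\item[(ii)] We have $\binom{r+2}{2}\le c(r,3)\le\frac34r^2+\frac32r+1$. If $\operatorname{char}K\neq2$, then
\[
c(r,3)=\frac{r^2}{2}+O(r^{3/2}).
\]
\item[(iii)] For every fixed $d\ge3$, the maximum order of a $d$-uniform $\tau$-critical hypergraph with $\tau=r$ is
\[
v(r,d)=\frac{r^{d-1}}{(d-1)!}+O\big(r^{\,d-2+1/(d-1)}\big).
\]
\end{itemize}
\end{mtheorem}

\begin{proof}
All lower bounds come from Lemma \ref{lower}, with $a=d-1$ in (ii) and (iii).
\begin{itemize}
\item[-] Subspaces of minimal codimension are maximal, so the upper bound in (i) follows from Theorem \ref{hyper}.
\item[-] The upper bounds in (ii) follow from Proposition \ref{cubic1}, and from Proposition \ref{cubic2} with $t=\max\{5,\lceil\sqrt{2r}\rceil\}$.
\item[-] Every vertex of a $\tau$-critical hypergraph lies in a smallest cover. So the upper bound in (iii) follows from Proposition \ref{union}, where $t=O(r^{1/(d-1)})$. \qedhere
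\end{itemize}
\end{proof}

\begin{remark}
The bound of Theorem \ref{hyper} is attained for $d=2$ and for $r=1$, by Example \ref{ex} with $a=1$. In general we do not obtain exact values. For fixed $d\ge4$, our bounds place $c(r,d)$ between $1$ and $2+o(1)$ times $r^{d-1}/(d-1)!$. Nor do we prove the equality $v(r,3)=\binom{r+2}{2}$ conjectured by Szemer\'edi and Petruska. Parts (ii) and (iii) suggest asking whether $c(r,3)=\binom{r+2}{2}$ as well.
\end{remark}

\begin{thebibliography}{10}

\bibitem{DLRS} J. D'haeseleer, G. Longobardi, A.-E. Riet and L. Storme. Maximal sets of $k$-spaces pairwise intersecting in at least a $(k-2)$-space. arXiv preprint, May 2020.

\bibitem{EG} P. Erd\H{o}s and T. Gallai. On the minimal number of vertices representing the edges of a graph. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 6 (1961), 181--203.

\bibitem{Frankl} P. Frankl. An extremal problem for two families of sets. \emph{European J. Combin.} 3 (1982), 125--127.

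\bibitem{GLT} A. Gy\'arf\'as, J. Lehel and Zs. Tuza. Upper bound on the order of $\tau$-critical hypergraphs. \emph{J. Combin. Theory Ser. B} 33 (1982), 161--165.

\bibitem{KP} D. Kazhdan and A. Polishchuk. Linear subspaces of minimal codimension in hypersurfaces. \emph{Math. Res. Lett.} 30 (2023).

\bibitem{KL} A. E. K\'ezdy and J. Lehel. An asymptotic resolution of a conjecture of Szemer\'edi and Petruska. \emph{Discrete Math.} 346 (2023).

\bibitem{Lovasz} L. Lov\'asz. Flats in matroids and geometric graphs. In: \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{PW} A. Polishchuk and C. Wang. Linear subspaces in cubic hypersurfaces. arXiv preprint, 2022.

\bibitem{SP} E. Szemer\'edi and G. Petruska. On a combinatorial problem I. \emph{Studia Sci. Math. Hungar.} 7 (1972), 363--374.

\bibitem{Tuza} Zs. Tuza. Critical hypergraphs and intersecting set-pair systems. \emph{J. Combin. Theory Ser. B} 39 (1985), 134--145.

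\end{thebibliography}
\end{document}
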